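\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{cite, hyperref}
\usepackage{amsfonts, amsmath, amssymb, amsthm, bbm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
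\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\one{\mathbbm{1}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\textbf{A support theorem for stochastic Volterra equations with singular kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the support, in H\"older norm, of the law of a multidimensional stochastic Volterra equation with a singular convolution kernel and a smooth, possibly degenerate diffusion coefficient. The formula of Stroock and Varadhan survives with one change: the constant in front of the Stratonovich correction becomes a free parameter, and this single parameter suffices for every Hurst index in $]0,\frac12[$. Equivalently, the solution can be steered along the whole pre-Lie algebra generated by the diffusion vector fields, so that one Brownian motion may produce full support in any dimension. The proof treats controls as random coefficients and approximation errors as random value conditions, and it rests on moment estimates at fixed times.
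\end{abstract}

\section{Introduction}

The support theorem of Stroock and Varadhan~\cite{StrVar72} tells us which paths a diffusion can follow: one writes the equation in Stratonovich form and replaces the noise by a control. For a stochastic Volterra equation with convolution kernel $K$, the Stratonovich correction is proportional to $K(0)$. So, if the kernel is singular, then this recipe has no meaning, and the Wong-Zakai approximations on which it is based diverge in general.

Singular kernels are the ones used in rough volatility modelling, see~\cite{GatJaiRos18, BayFriGat16}. The support decides whether a process respects given state constraints, and support properties govern the absence of arbitrage under small transaction costs~\cite{GuaRasSch08}. Our purpose is to identify the support for singular kernels without any ellipticity assumption.

Throughout, $I := [0,1]$, $d,m\in\N$ and $W$ is an $m$-dimensional Brownian motion relative to a filtration $\mathbb{F} = (\mathcal{F}_t)_{t\in I}$ that satisfies the usual conditions. Given $K:\,]0,1]\to\R$ with $K(0+) = \infty$ and maps $\xi:I\to\R^d$, $b:I\times\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times m}$, we study the \emph{stochastic Volterra equation}
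\begin{equation}\label{eq:SVE}
X_t = \xi(t) + \int_0^t K(t-s)\dd Z_s,\qquad Z_t = \int_0^t b(s,X_s)\dd s + \int_0^t\sigma(X_s)\dd W_s\quad\text{a.s.}
\end{equation}
for $t\in I$. We keep track of the semimartingale $Z$, since logarithmic prices are among its coordinates in volatility models. Let $\sigma_1,\dots,\sigma_m$ be the columns of $\sigma$ and set $\rho := \sum_{j=1}^m D\sigma_j\,\sigma_j$. For $c\geq 0$ and a bounded measurable control $u:I\to\R^m$ we consider the \emph{deterministic Volterra equation}
\begin{equation}\label{eq:skeleton}
x(t) = \xi(t) + \int_0^t K(t-s)\dot z(s)\dd s,\qquad \dot z = b(\cdot,x) - c\rho(x) + \sigma(x)u,\qquad z(0) = 0.
\end{equation}
For a smooth kernel the support is obtained by fixing $c = \frac12K(0)$ and varying $u$. Theorem~\ref{th:support} states that for a singular kernel \emph{the support of the law of $(X,Z)$ is the closure of the set of solutions to~\eqref{eq:skeleton} when both $u$ and $c$ vary}. No further correction appears, however rough the solution is.

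We start from the approach of Kalinin~\cite{Kal26}. There, the coefficients and the value condition of a Volterra equation may be random, and solutions are compared through their moments at fixed times, by Minkowski's integral inequality and a resolvent inequality. Neither It\^o's formula nor a maximal inequality for the solution is required. We turn this into a tool for support problems in four steps:
\begin{enumerate}[label=(\arabic*), topsep = 3 pt, itemsep = 0 pt]
\item Proposition~\ref{pr:stability} is a \emph{stability result} in which controls are random coefficients and approximation errors are moved into the value condition.

\item Proposition~\ref{pr:pulses} shows that \emph{short pulses with random signs generate new drifts}. The fluctuations caused by the pulses vanish precisely because $K(0+) = \infty$.

\item By the \emph{algebraic saturation principle} in Lemma~\ref{le:cone}, these drifts exhaust the algebra that $\sigma_1,\dots,\sigma_m$ generate under the product $(f,g)\mapsto Dg\,f$.

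\item With drifts from this algebra \emph{the noise can be switched on and off}, as shown in Proposition~\ref{pr:switch}. This takes the place of the Wong-Zakai theorem. It follows from the \emph{moment estimates in state-dependent norms} of Proposition~\ref{pr:tangency}, and no renormalisation constant has to be computed.
\end{enumerate}

For diffusions, the support theorem was extended to H\"older norms in~\cite{BenGraLed94, MilSan94} and derived from rough path theory in~\cite{LedQiaZha02}. Cont and Kalinin~\cite{ConKal20} treat path-dependent coefficients. The closest result for Volterra equations is due to Kalinin~\cite[Theorem~1.2]{Kal21}. It allows for path dependence but needs coefficients that are regular in the outer time variable, in which case the solution is a semimartingale. For singular kernels, conditions for the invariance of the orthant are given in~\cite{AbiLarPul19}, and the attainment of the boundary by the square-root process was recently proven in~\cite{FriGerWie26, BouJea26}. We know of no earlier description of the support of~\eqref{eq:SVE} for a singular kernel and a general degenerate $\sigma$.

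That Wong-Zakai approximations of rough volatility models need a diverging counterterm was shown by Bayer, Friz, Gassiat, Martin and Stemper~\cite{BayFriGas20}. The same difficulty occurs for stochastic partial differential equations. For the scalar heat equation, Bally, Millet and Sanz-Sol\'e~\cite{BalMilSan95} absorb the counterterm into the control, which is impossible for degenerate systems. A free constant in a support theorem was found by Chouk and Friz~\cite{ChoFri18} for the generalised parabolic Anderson model, see also~\cite{TsaWeb18}. Hairer and Sch\"onbauer~\cite{HaiSch22} describe the support of a large class of singular equations by means of a subgroup of the renormalisation group, which then has to be identified for the equation at hand. For~\eqref{eq:SVE} the number of possible counterterms is unbounded as the Hurst index tends to zero. Our result shows that only the first one matters for the support. It does not use regularity structures, and the kernel need not behave like a power.

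Several ideas are borrowed. That a single approximation result gives both inclusions of a support theorem is the scheme of Millet and Sanz-Sol\'e~\cite{MilSan94}. Enlarging a cone of vector fields without changing the closure of the reachable set is the saturation technique of Jurdjevic and Kupka~\cite{JurKup85}, and our pulses are a randomised Volterra counterpart of the oscillatory controls in~\cite{SusLiu91}. The product in~(3) is the standard pre-Lie product, see~\cite{ChaLiv01}, and the expansions behind~(4) are in the spirit of branched rough paths~\cite{Gub10}.

To see what changes, consider the following exemplary case: $K(t) = t^{H-1/2}$ with $H\in\,]0,\frac12[$, $m = 1$, $\xi = 0$, $b = 0$ and
\begin{equation}\label{eq:example}
\sigma(y) = (1,y_1,\dots,y_{d-1})^{\top}\quad\text{for $y\in\R^d$.}
\end{equation}
Then Example~\ref{ex:chain} yields two assertions:
\begin{enumerate}[label=(\roman*), topsep = 3 pt, itemsep = 0 pt]
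\item Although there is only one Brownian motion, $X$ stays uniformly close to any given continuous path in $\R^d$ that starts at the origin with positive probability.

\item For $d = 2$ there is no locally bounded corrected drift for which the support theorem holds in its classical form. In particular, no fixed value of $c$ in~\eqref{eq:skeleton} is sufficient.
\end{enumerate}

The paper is organised in the following way. Section~\ref{se:2} introduces the kernels and the products of vector fields and states the main results. Section~\ref{se:3} deals with Volterra equations with random drifts, namely with their stability in Section~\ref{se:3.1} and with random pulses in Section~\ref{se:3.2}. Two deterministic lemmas on vector fields are given in Section~\ref{se:4}. The results of Section~\ref{se:2} are then proven in Section~\ref{se:5}.

\section{Preliminaries and main results}\label{se:2}

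We use $|\cdot|$ for Euclidean norms, $\|\cdot\|_p$ for the $L^p$-norm of a random vector and $\|\cdot\|_{L^p}$ for the norm of $L^p(I)$. The letter $C$ stands for a finite constant that may change from line to line. It may depend on the data and on an exponent $p$, but never on time variables or on the index of an approximating sequence.

\subsection{Singular kernels and resolvents}\label{se:2.1}

We put $K := 0$ on $]-\infty,0]$ and impose a \emph{singularity condition}:
\begin{enumerate}[label=(C.\arabic*), ref=C.\arabic*]
\item\label{co:1} $K$ is continuously differentiable on $]0,1]$ and decreasing near $0$ with $K(0+) = \infty$, and there is $H\in\,]0,\frac12[$ such that $|K'(t)|\leq Ct^{H-3/2}$ for all $t\in\,]0,1]$.
\end{enumerate}

\begin{Example}
Condition~\eqref{co:1} holds for the fractional kernel $t^{H-1/2}$, the gamma kernel $t^{H-1/2}e^{-\lambda t}$ with $\lambda\geq 0$ and the kernel $-\log t$. In fact, it holds with $H = \frac12 - \frac1q$ for every unbounded, non-negative, decreasing and convex $C^1$-kernel in $L^q(I)$, where $q > 2$, since then $K(t)\leq Ct^{-1/q}$ and $|K'(t)|\leq 2K(t/2)/t$. This includes all unbounded completely monotone kernels in $L^q(I)$.
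\end{Example}

The next lemma bounds the increments of $K$ and selects time scales on which $K$ is essentially constant in the mean.

\begin{Lemma}\label{le:kernel}
Under~\eqref{co:1} the following two assertions hold:
\begin{enumerate}[(i)]
\item For $s,t\in I$ and $h\in\,]0,1]$ with $s\leq t\leq s + h$ let $\varphi(r) := K(t-r) - K(s-r)$, $J_0 := I\,\cap\,]s-h,t]$ and $J_i := I\,\cap\,]s-2^ih,s-2^{i-1}h]$ for $i\in\N$. Then
\begin{equation}\label{eq:increments}
\|\varphi\one_{J_i}\|_{L^2}\leq C2^{i(H-1)}h^H,\qquad \|\varphi\|_{L^2}\leq Ch^H,\qquad \|\varphi\|_{L^1}\leq Ch^{H+\frac12}.
\end{equation}

\item There is a zero sequence $(\Delta_n)_{n\in\N}$ in $]0,1[$ such that the numbers $\kappa_n := K(\Delta_n)$ are at least one and tend to infinity,
\begin{equation}\label{eq:scales}
\int_0^{\Delta_n}|K(t)|\dd t\leq C\kappa_n\Delta_n,\qquad \int_0^{\Delta_n}K(t)^2\dd t\leq C\kappa_n^2\Delta_n,\qquad \kappa_n\Delta_n^{\frac12}\leq C\Delta_n^H
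\end{equation}
and the following two sequences converge to limits $A,B\in\,]0,\infty[$:
\begin{equation*}
A_n := \int_0^{\Delta_n/2}\!\int_0^t\frac{K(t-s)}{\kappa_n\Delta_n^2}\dd s\dd t,\qquad B_n := \int_{\Delta_n/2}^{\Delta_n}\int_0^{\Delta_n/2}\frac{K(t-s)}{\kappa_n\Delta_n^2}\dd s\dd t.
\end{equation*}
\end{enumerate}
\end{Lemma}

Two estimates will be used repeatedly. First, for $p\geq 2$, $\varphi\in L^2(I)$ and progressively measurable processes $a$ and $\Xi$, the inequalities of Burkholder-Davis-Gundy and Minkowski give
\begin{equation}\label{eq:moment}
\bigg\|\int_I\varphi(t)\big(a_t\dd t + \Xi_t\dd W_t\big)\bigg\|_p\leq C\bigg(\int_I\varphi(t)^2\big(\|a_t\|_p^2 + \|\Xi_t\|_p^2\big)\dd t\bigg)^{\frac12}.
\end{equation}
The second is the \emph{resolvent inequality} of~\cite{Kal24} and~\cite[Corollary~3.17]{Kal26}. Let $c_0\geq 0$ and $\mathrm{R}_i$ be the $i$-fold convolution power of $c_0^2K^2$. If $e,e_0:I\to\R_+$ are bounded and measurable and
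\begin{equation}\label{eq:resolvent hypothesis}
e(t)\leq e_0(t) + c_0\bigg(\int_0^tK(t-s)^2e(s)^2\dd s\bigg)^{\frac12}
\end{equation}
for all $t\in I$, then
\begin{equation}\label{eq:resolvent}
e(t)\leq e_0(t) + \sum_{i=1}^{\infty}\bigg(\int_0^t\mathrm{R}_i(t-s)e_0(s)^2\dd s\bigg)^{\frac12}
\end{equation}
for all $t\in I$. Here, $\sum_{i=1}^{\infty}\|\mathrm{R}_i\|_{L^1}^{1/2} < \infty$, by~\cite[Proposition~4.1 and Remark~4.2]{Kal26}.

\subsection{Products of vector fields}\label{se:2.2}

The remaining data are subject to a \emph{regularity condition}:
\begin{enumerate}[label=(C.\arabic*), ref=C.\arabic*]
\setcounter{enumi}{1}
\item\label{co:2} $\xi$ is H\"older continuous of some order $\theta\in\,]\frac12,H+\frac12]$ and $\sigma$ is infinitely differentiable. The map $b$ is measurable, locally bounded and locally Lipschitz continuous in space, uniformly in time.
\end{enumerate}

For smooth vector fields $f$ and $g$ on $\R^d$ we define the \emph{product} $\nabla_fg := Dg\,f$ and the Lie bracket $[f,g] := \nabla_fg - \nabla_gf$. The product is not associative, but the symmetry of $D^2g$ shows that
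\begin{equation}\label{eq:pre-Lie}
\nabla_q\nabla_fg = \nabla_f\nabla_qg + \nabla_{[q,f]}g
\end{equation}
for any further smooth vector field $q$.

\begin{Definition}
The \emph{monomials} of degree one are $\sigma_1,\dots,\sigma_m$, and $\nabla_fg$ is a monomial of degree $k + l$ if $f$ and $g$ are monomials of degrees $k$ and $l$. For $N\in\N$ let $\cT_N$ be the finite list of all monomials of degree at most $N$, $\cV_N$ be its linear span over $\R$ and $V_N(y)$ be the matrix with columns $f(y)$, where $f\in\cT_N$. Finally,
\begin{equation*}
\cV := \bigcup_{N\in\N}\cV_N\quad\text{and}\quad\cV(y) := \{f(y)\,|\,f\in\cV\}\quad\text{for $y\in\R^d$.}
\end{equation*}
\end{Definition}

So, $\cV$ is the pre-Lie algebra generated by $\sigma_1,\dots,\sigma_m$. It contains $\rho$ and the Lie algebra generated by these fields, and it is usually much larger than the latter. For linear fields, it corresponds to the associative algebra generated by their matrices.

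\begin{Lemma}\label{le:derivatives}
If $f\in\cV_k$ and $g_i\in\cV_{k_i}$ for $i = 1,\dots,l$, then the vector field $D^lf(g_1,\dots,g_l)$ lies in $\cV_{k + k_1 + \cdots + k_l}$.
\end{Lemma}

\subsection{The support of the law of a solution}\label{se:2.3}

We fix $\beta_1\in[0,H[$ and $\beta_2\in[0,\frac12[$ and let $\HH$ be the closure of the smooth pairs $(x,z)$ in the product $C^{\beta_1}(I,\R^d)\times C^{\beta_2}(I,\R^d)$ of H\"older spaces, where the order zero refers to the supremum norm. This separable Banach space contains every pair whose components are H\"older continuous of orders larger than $\beta_1$ and $\beta_2$. The \emph{support} $\supp Y$ of a random element $Y$ of a separable Banach space is the smallest closed set that contains $Y$ a.s.

\begin{Definition}
A \emph{trajectory} is a pair $(x,z)$ of $\R^d$-valued maps on $I$ such that $z$ is Lipschitz continuous, $z(0) = 0$ and $x(t) = \xi(t) + \int_0^tK(t-s)\dot z(s)\dd s$ for all $t\in I$. For $c\geq 0$ let $\cR_c$ be the set of all trajectories that satisfy~\eqref{eq:skeleton} a.e.~for some bounded measurable $u$. Further, $\cR_{\cV}$ denotes the set of all trajectories such that
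\begin{equation*}
\dot z = b(\cdot,x) + V_N(x)u\quad\text{a.e.}
\end{equation*}
for some $N\in\N$ and some bounded measurable map $u$ of the appropriate dimension.
\end{Definition}

By~\eqref{eq:increments}, all trajectories belong to $\HH$. A \emph{solution} to~\eqref{eq:SVE} is a pair $(X,Z)$ of continuous adapted processes for which~\eqref{eq:SVE} holds for each $t\in I$. It exists, for instance, if $b$ and $\sigma$ are globally Lipschitz continuous in space, see~\cite[Theorem~2.24]{Kal26} or~\cite{Zha10}. Our main result is the following \emph{support theorem}.

\begin{Theorem}\label{th:support}
Let~\eqref{co:1} and~\eqref{co:2} hold and $(X,Z)$ be a solution to~\eqref{eq:SVE}. Then $(X,Z)\in\HH$ a.s.~and
\begin{equation}\label{eq:support}
\supp(X,Z) = \overline{\bigcup_{c\geq 0}\cR_c} = \overline{\cR_{\cV}},
\end{equation}
where the support and the closures are taken in $\HH$. Moreover, $\overline{\cR_c}$ increases with $c$.
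\end{Theorem}

\begin{Remark}
The supports of $X$, $Z$ and $X_t$ are the closures of the corresponding images of~\eqref{eq:support}. In particular, $X$ stays in a closed set a.s.~if and only if all solutions $x$ to~\eqref{eq:skeleton} on $I$ do, for every $c\geq 0$. Other finite time horizons follow by scaling, and a smooth time dependence of $\sigma$ is included by adding the coordinate $X_t^{0} = t$. Non-smooth coefficients, such as the square root at the origin, and matrix-valued kernels are not covered.
\end{Remark}

In several situations the support can be read off directly.

\begin{Corollary}\label{co:explicit}
Under the hypotheses of Theorem~\ref{th:support} the following assertions hold:
\begin{enumerate}[(i)]
\item If $\rho = \sigma a$ for a measurable locally bounded map $a:\R^d\to\R^m$, as is always the case for $d = 1$, then $\supp(X,Z) = \overline{\cR_0}$.

\item If the dimension of $\cV(y)$ does not depend on $y$, then $\supp(X,Z)$ is the closure of the set of all trajectories with $\dot z(t) - b(t,x(t))\in\cV(x(t))$ for a.e.~$t\in I$.

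\item If $\cV(y) = \R^d$ for all $y$, then every trajectory lies in $\supp(X,Z)$, and the support of $X$ in $C(I,\R^d)$ consists of all continuous paths that start at $\xi(0)$.

\item Let $b = 0$, $\xi$ be a constant $x_0$ and $\sigma$ be real analytic. Then $X$ stays in the affine space $x_0 + \cV(x_0)$ a.s. Further, there is $\delta > 0$ such that each continuous path $x$ in this space with $x(0) = x_0$ and $|x - x_0|\leq\delta$ lies in the support of $X$ in $C(I,\R^d)$.
\end{enumerate}
\end{Corollary}

\begin{Example}\label{ex:chain}
In the case~\eqref{eq:example}, $\nabla_f\sigma = (0,f_1,\dots,f_{d-1})^{\top}$ for any vector field $f$. Starting from $\sigma$, this shift produces $d$ monomials that form a triangular matrix with unit diagonal. Hence, $\cV(y) = \R^d$ for all $y$ and Corollary~\ref{co:explicit}~(iii) applies.

Now let $d = 2$ and $\tilde b:I\times\R^2\to\R^2$ be measurable and locally bounded. A trajectory with $\dot z = \tilde b(\cdot,x) + \sigma(x)u$ satisfies $\dot z_2 = x_1\dot z_1 + \tilde b_2(\cdot,x) - x_1\tilde b_1(\cdot,x)$. As the Riesz kernel is positive definite,
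\begin{equation*}
\int_0^tx_1(s)\dot z_1(s)\dd s = \frac12\int_0^t\int_0^t|r-s|^{H-\frac12}\dot z_1(r)\dot z_1(s)\dd r\dd s\geq 0.
\end{equation*}
So, there is $c_0\geq 0$ such that $z_2(t)\geq -c_0t$ for all $t\in I$ whenever $\max_I|x| < 1$, and this implication passes to the closure. However, for small $\delta > 0$ the trajectory with $\dot z = -(c_0 + 1)\one_{[0,\delta]}(0,1)^{\top}$ violates it and lies in the support. Thus, the support is not the closure of the controlled trajectories for any corrected drift $\tilde b$.
\end{Example}

\begin{Example}[Perfectly correlated rough Bergomi model]
Up to deterministic factors, the logarithms of the volatility and the price in this model~\cite{BayFriGat16} are
\begin{equation*}
Y_t = \int_0^tK(t-s)\dd W_s\quad\text{and}\quad L_t = -\int_0^te^{Y_s}\dd W_s - \frac12\int_0^te^{2Y_s}\dd s.
\end{equation*}
They are the first coordinate of $X$ and the second coordinate of $Z$ for $\xi = 0$, $\sigma(y) = (1,-e^{y_1})^{\top}$ and $b(t,y) = (0,-\frac12e^{2y_1})^{\top}$, and a solution exists by~\eqref{eq:increments},~\eqref{eq:moment} and the Kolmogorov-Chentsov Theorem. Since $\nabla_{\sigma}\sigma(y) = (0,-e^{y_1})^{\top}$, every trajectory lies in the support. By the density statement in the proof of Corollary~\ref{co:explicit}~(iii), $(Y,L)$ has full support among the continuous paths in $\R^2$ that start at the origin. For $K = 1$, in contrast, It\^o's formula shows that $L$ is a continuous functional of $Y$.
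\end{Example}

\section{General results on equations with random drifts}\label{se:3}

Let $C_b^{\infty}$ be the space of all smooth vector fields on $\R^d$ that are bounded together with each of their derivatives. Up to the localisation in Section~\ref{se:5.4}, we assume~\eqref{co:1},~\eqref{co:2} and a \emph{boundedness condition}:
\begin{enumerate}[label=(C.\arabic*), ref=C.\arabic*]
\setcounter{enumi}{2}
\item\label{co:3} $\sigma_1,\dots,\sigma_m\in C_b^{\infty}$, and $b$ is bounded and Lipschitz continuous in space, uniformly in time.
\end{enumerate}
Then $\cV\subset C_b^{\infty}$. A filtered probability space that satisfies the usual conditions, together with a Brownian motion $W$, will be called a \emph{basis}.

\subsection{Locality and stability}\label{se:3.1}

\begin{Definition}
(i) Two continuous adapted processes $X$ and $Z$ form a \emph{Volterra pair} if $Z = \int_0^{\cdot}a_s\dd s + \int_0^{\cdot}\Xi_s\dd W_s$ for progressively measurable processes $a$ and $\Xi$ with bounded paths and the first identity in~\eqref{eq:SVE} holds a.s.~for each $t\in I$.\smallskip

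\noindent
(ii) A \emph{random drift} is a map $F:I\times\Omega\times\R^d\to\R^d$ that is progressively measurable for each fixed point in space, Lipschitz continuous in space with a constant independent of $(t,\omega)$ and bounded by a random variable with finite moments of all orders.
\end{Definition}

For a random drift $F$ and $\nu\in\{0,1\}$ there is a unique Volterra pair $\Phi(F,\nu) = (X,Z)$ such that
\begin{equation*}
\mathrm{d}Z_t = F_t(X_t)\dd t + \nu\sigma(X_t)\dd W_t.
\end{equation*}
This is the case of~\cite[Theorem~2.24]{Kal26} in which the random coefficients are $K(t-s)F_s(\cdot)$ and $\nu K(t-s)\sigma(\cdot)$. The growth and Lipschitz conditions there hold with multiples of the square-integrable convolution kernel $|K|$, and the condition for continuous paths follows from~\eqref{eq:increments} if $p > 1/H$. The solution is the limit of a Picard iteration. In particular, the law of $\Phi(b,1)$ does not depend on the basis.

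\begin{Lemma}\label{le:locality}
Let $(\tilde X,\tilde Z)$ be a Volterra pair with coefficients $a$ and $\Xi$ and $\tau$ be a stopping time with values in $I\cup\{\infty\}$ such that $a_t = F_t(\tilde X_t)$ and $\Xi_t = \nu\sigma(\tilde X_t)$ for $t < \tau$. Then $(\tilde X,\tilde Z) = \Phi(F,\nu)$ on $I\cap[0,\tau]$ a.s.
\end{Lemma}

\begin{proof}
Write $\Phi(F,\nu) = (X,Z)$. On $\{t\leq\tau\}$ the difference $X_t - \tilde X_t$ agrees a.s.~with
\begin{equation*}
\int_0^tK(t-s)\one_{\{s < \tau\}}\Big(\big(F_s(X_s) - F_s(\tilde X_s)\big)\dd s + \nu\big(\sigma(X_s) - \sigma(\tilde X_s)\big)\dd W_s\Big).
\end{equation*}
By~\eqref{eq:moment}, the function $e(t) := \|\one_{\{t\leq\tau\}}(X_t - \tilde X_t)\|_2$ is bounded and satisfies~\eqref{eq:resolvent hypothesis} with $e_0 = 0$. So, $e = 0$. By continuity, $X = \tilde X$ up to time $\tau$ a.s., and then the same is true for $Z$ and $\tilde Z$.
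\end{proof}

In the next result the perturbations need not be small as semimartingales.

\begin{Proposition}\label{pr:stability}
Let $F$ be a random drift, $\nu\in\{0,1\}$ and $(X^{(n)},Z^{(n)})_{n\in\N}$ be a sequence of Volterra pairs. Suppose that the processes
\begin{equation*}
U^{(n)} := Z^{(n)} - \int_0^{\cdot}F_s\big(X_s^{(n)}\big)\dd s - \nu\int_0^{\cdot}\sigma\big(X_s^{(n)}\big)\dd W_s
\end{equation*}
satisfy
\begin{equation}\label{eq:perturbation 1}
\bigg\|\int_I\varphi(t)\dd U_t^{(n)}\bigg\|_p\leq C\|\varphi\|_{L^2}\quad\text{for all $\varphi\in L^2(I)$}
\end{equation}
and every $p\geq 2$. Then for all $p\geq 2$ and $s,t\in I$ we have
\begin{equation}\label{eq:a priori}
\big\|X_t^{(n)} - X_s^{(n)}\big\|_p\leq C|t-s|^H\quad\text{and}\quad\big\|Z_t^{(n)} - Z_s^{(n)}\big\|_p\leq C|t-s|^{\frac12}.
\end{equation}
If in addition
\begin{equation}\label{eq:perturbation 2}
\lim_{n\uparrow\infty}\big\|U_t^{(n)}\big\|_2 = 0\quad\text{for all $t\in I$,}
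\end{equation}
then $(X^{(n)},Z^{(n)})_{n\in\N}$ converges to $\Phi(F,\nu)$ in probability in $\HH$.
\end{Proposition}

\begin{proof}
By~\eqref{eq:moment}, the bound~\eqref{eq:perturbation 1} also holds for $Z^{(n)}$ in place of $U^{(n)}$. We choose $\varphi$ as in Lemma~\ref{le:kernel}~(i) and as $\one_{]s,t]}$ and obtain~\eqref{eq:a priori}. This applies in particular to $(X,Z) := \Phi(F,\nu)$, for which the perturbation vanishes.

Next, $X^{(n)}$ solves the same equation as $X$, but with the random value condition $\xi(t) + \int_0^tK(t-s)\dd U_s^{(n)}$. Hence,~\eqref{eq:moment} shows that
\begin{equation*}
e^{(n)}(t) := \big\|X_t^{(n)} - X_t\big\|_2\quad\text{and}\quad e_0^{(n)}(t) := \bigg\|\int_0^tK(t-s)\dd U_s^{(n)}\bigg\|_2
\end{equation*}
satisfy~\eqref{eq:resolvent hypothesis} with a constant $c_0$ independent of $n$. Both functions are continuous and bounded uniformly in $n$. By~\eqref{eq:perturbation 2}, $\int_I\varphi\dd U^{(n)}$ tends to zero in $L^2$ for step functions $\varphi$, and by~\eqref{eq:perturbation 1} it does so for all $\varphi\in L^2(I)$. Thus, $e_0^{(n)}\to 0$ pointwise. Now~\eqref{eq:resolvent} and dominated convergence give $e^{(n)}\to 0$ pointwise, and then $\|Z_t^{(n)} - Z_t\|_2\to 0$ for each $t$.

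Finally, take $\beta_1'\in\,]\beta_1,H[$ and $\beta_2'\in\,]\beta_2,\frac12[$. By~\eqref{eq:a priori} and the Kolmogorov-Chentsov Theorem, the H\"older norms of $X^{(n)} - X$ and $Z^{(n)} - Z$ of these orders are bounded in $L^2$. So, the convergence at fixed times implies uniform convergence in probability, and interpolation between H\"older norms gives the claim.
\end{proof}

\subsection{Drifts generated by random pulses}\label{se:3.2}

We recall the positive constants $A$ and $B$ from Lemma~\ref{le:kernel}.

\begin{Proposition}\label{pr:pulses}
Let $F$ be a bounded random drift, $u$ be a non-negative bounded progressively measurable process and $f,g\in C_b^{\infty}$. Consider either of the two cases
\begin{enumerate}[(a)]
\item $\nu\in\{0,1\}$ and $q := A\nabla_ff + A\nabla_gg + B\nabla_fg$,

\item $\nu = 1$, $f = 0$ and $q := \frac{2}{\sqrt{\pi}}B\nabla_{\sigma_j}g$ for some $j\in\{1,\dots,m\}$.
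\end{enumerate}
Then on an extension of the basis there are real-valued bounded progressively measurable processes $v^{(n)}$ and $w^{(n)}$, where $n\in\N$, such that $\Phi(F + v^{(n)}f + w^{(n)}g,\nu)$ converges to $\Phi(F + uq,\nu)$ in probability in $\HH$.
\end{Proposition}

\begin{proof}
We write $\Delta$ and $\kappa$ for the numbers $\Delta_n$ and $\kappa_n$ of Lemma~\ref{le:kernel} and set $t_k := k\Delta$ and $I_k := I\cap[t_k,t_{k+1}[$ for $k\in\N_0$. Let $q_n$ be defined as $q$ with $A_n$ and $B_n$ in place of $A$ and $B$. Then $q_n\to q$ uniformly. A random vector is said to be $O(\delta)$ if for each $p\geq 2$ its $L^p$-norm is at most $C\delta$, uniformly in $n$, $k$ and the time variable.

\emph{The pulses.} Let $\bar u_0 := 0$ and $\bar u_k := \Delta^{-1}\int_{I_{k-1}}u_s\dd s$ for $k\geq 1$. For $t\in I_k$ set $\psi_t := f$ if $t < t_k + \frac{\Delta}{2}$ and $\psi_t := g$ otherwise. In case~(a) we take the product of the basis with a sequence $(\eta_k)_{k\in\N_0}$ of independent symmetric signs, all of which are added to the initial $\sigma$-field, and define
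\begin{equation*}
\lambda := (\kappa\Delta)^{-\frac12},\qquad \alpha_k := \bar u_k^{\frac12},\qquad \cG_k := \mathcal{F}_{t_k\wedge 1}\vee\sigma(\eta_0,\dots,\eta_{k-1}).
\end{equation*}
Here, $\mathcal{F}_t$ refers to the original filtration and null sets are included in $\cG_k$. In case~(b) no extension is needed, and we define
\begin{equation*}
\lambda := (\kappa^2\Delta)^{-\frac12},\qquad \alpha_k := \bar u_k,\qquad \cG_k := \mathcal{F}_{t_k\wedge 1},\qquad \eta_k := \sgn\big(W^{j}_{t_k + \Delta/2} - W^{j}_{t_k}\big),
\end{equation*}
with $\eta_k := 0$ if $t_k + \frac{\Delta}{2} > 1$. In both cases, $P_t := \lambda\alpha_k\eta_k\psi_t$ for $t\in I_k$ is of the required form $v_t^{(n)}f + w_t^{(n)}g$. Note that in~(b) the sign is only used once it has been observed, as $f = 0$.

Let $(X,Z) := \Phi(F + P,\nu)$, where the index $n$ is suppressed. We set $Y_t := P_t(X_t)$ and let $\bar Y$ be a measurable process with $\bar Y_t = \E[Y_t\,|\,\cG_k]$ a.s.~for $t\in I_k$. Up to time $t_k$ the pair $(X,Z)$ is $\cG_k$-measurable. In case~(a) this follows from Lemma~\ref{le:locality} by solving the equation for each of the finitely many relevant values of the signs. By Proposition~\ref{pr:stability} for the drift $F + uq$, we have to verify~\eqref{eq:perturbation 1} and~\eqref{eq:perturbation 2} for
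\begin{equation*}
U_t^{(n)} = \int_0^t\big(Y_s - u_sq(X_s)\big)\dd s.
\end{equation*}
For $\varphi\in L^2(I)$ the integrals $\int_{I_k}\varphi(t)(Y_t - \bar Y_t)\dd t$ are martingale differences that are bounded by $C\lambda\Delta^{1/2}\|\varphi\one_{I_k}\|_{L^2}$. Since $\lambda\Delta^{1/2}\leq\kappa^{-1/2}$, Burkholder's inequality yields
\begin{equation}\label{eq:fluctuation}
\bigg\|\int_I\varphi(t)(Y_t - \bar Y_t)\dd t\bigg\|_p\leq C\kappa^{-\frac12}\|\varphi\|_{L^2}.
\end{equation}
In each case we will first show that $\bar Y_t = O(1)$. Then~\eqref{eq:perturbation 1} holds and~\eqref{eq:a priori} becomes available. With its help we will prove that
\begin{equation}\label{eq:block mean}
\frac{1}{\Delta}\int_{I_k}\bar Y_t\dd t = \bar u_kq_n(X_{t_k}) + O\big(\Delta^H + \kappa^{-1}\big)\quad\text{whenever $t_{k+1}\leq 1$.}
\end{equation}

\emph{Case (a).} Fix $k$ and let $X'$ be the solution obtained when $\eta_k$ is replaced by $-\eta_k$. It has the same law as $X$ and agrees with $X$ on $[0,t_k]$. This reflection preserves the probability measure and fixes $\cG_k$. So, for $t\in I_k$,
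\begin{equation}\label{eq:reflection}
\bar Y_t = \tfrac12\lambda\alpha_k\E\big[\eta_k\big(\psi_t(X_t) - \psi_t(X_t')\big)\,\big|\,\cG_k\big].
\end{equation}
The difference $\Gamma_t := X_t - X_t'$ satisfies
\begin{equation}\label{eq:difference}
\begin{split}
\Gamma_t &= \lambda\alpha_k\eta_k\int_{t_k}^tK(t-s)\big(\psi_s(X_s) + \psi_s(X_s')\big)\dd s\\
&\quad + \int_{t_k}^tK(t-s)\Big(\big(F_s(X_s) - F_s(X_s')\big)\dd s + \nu\big(\sigma(X_s) - \sigma(X_s')\big)\dd W_s\Big).
\end{split}
\end{equation}
By~\eqref{eq:scales}, the first term is bounded by $C\lambda\kappa\Delta = C/\lambda$. Hence,~\eqref{eq:moment} and~\eqref{eq:resolvent}, applied to $e(t) = \|\Gamma_t\|_p\one_{I_k}(t)$, give $\lambda\Gamma_t = O(1)$. In view of~\eqref{eq:reflection}, this shows $\bar Y_t = O(1)$.

Consequently, $X_t - X_{t_k}$ and $X_t' - X_{t_k}$ are $O(\Delta^H)$ on $I_k$. By~\eqref{eq:moment} and~\eqref{eq:scales}, the second term in~\eqref{eq:difference} is $O(\Delta^H/\lambda)$. As $\lambda^2\int_0^{\Delta}|K(r)|\dd r\leq C$, we get
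\begin{equation*}
\lambda\Gamma_t = 2\lambda^2\alpha_k\eta_k\int_{t_k}^tK(t-s)\psi_s(X_{t_k})\dd s + O(\Delta^H).
\end{equation*}
Moreover, $|\psi_t(X_t) - \psi_t(X_t') - D\psi_t(X_{t_k})\Gamma_t|\leq C(|X_t - X_{t_k}| + |X_t' - X_{t_k}|)|\Gamma_t|$, which is $O(\Delta^H/\lambda)$. We insert both estimates into~\eqref{eq:reflection} and find that
\begin{equation*}
\bar Y_t = \frac{\bar u_k}{\kappa\Delta}\int_{t_k}^tK(t-s)\,\nabla_{\psi_s}\psi_t(X_{t_k})\dd s + O(\Delta^H).
\end{equation*}
Now we integrate over $t\in I_k$. The pairs $s < t$ within the first half of $I_k$, those within the second half and those in different halves produce the three terms of $q_n$. This proves~\eqref{eq:block mean}.

\emph{Case (b).} Here, $Y$ vanishes on the first half of $I_k$. For $t$ in the second half, $\zeta_t := \xi(t) + \int_0^{t_k}K(t-s)\dd Z_s$ is $\cG_k$-measurable and $\E[\eta_k\,|\,\cG_k] = 0$. So,
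\begin{equation*}
\bar Y_t = \lambda\bar u_k\E\big[\eta_k\big(g(X_t) - g(\zeta_t)\big)\,\big|\,\cG_k\big].
\end{equation*}
The drift of $Z$ is bounded by $C(1 + \lambda)$, and $\lambda(1 + \lambda)\kappa\Delta = \Delta^{1/2} + \kappa^{-1}$. Thus,~\eqref{eq:scales} shows that $\Gamma_t := X_t - \zeta_t$ satisfies
\begin{equation}\label{eq:difference 2}
\lambda\Gamma_t = \lambda\int_{t_k}^tK(t-s)\sigma(X_s)\dd W_s + O\big(\Delta^{\frac12} + \kappa^{-1}\big).
\end{equation}
As $\lambda^2\int_0^{\Delta}K(r)^2\dd r\leq C$, we have $\lambda\Gamma_t = O(1)$ and hence $\bar Y_t = O(1)$.

Therefore, $X_s - X_{t_k} = O(\Delta^H)$ on $I_k$, and $\zeta_t - X_{t_k} = O(\Delta^H)$ because $1/\lambda\leq C\Delta^H$. We may thus replace $\sigma(X_s)$ by $\sigma(X_{t_k})$ in~\eqref{eq:difference 2} and linearise $g$ at $X_{t_k}$ as in case~(a). Since the increments of $W$ after $t_k$ are independent of $\cG_k$, this gives
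\begin{equation*}
\bar Y_t = \lambda\bar u_kDg(X_{t_k})\sigma(X_{t_k})\E\bigg[\eta_k\int_{t_k}^tK(t-s)\dd W_s\bigg] + O\big(\Delta^H + \kappa^{-1}\big).
\end{equation*}
A centred Gaussian pair $(G,G')$ with $\|G\|_2 > 0$ satisfies $\E[\sgn(G)G'] = \sqrt{2/\pi}\,\E[GG']/\|G\|_2$. So, only the $j$th coordinate of the last expectation is non-zero, and
\begin{equation*}
\bar Y_t = \frac{2}{\sqrt{\pi}}\frac{\bar u_k}{\kappa\Delta}\nabla_{\sigma_j}g(X_{t_k})\int_{t_k}^{t_k + \Delta/2}K(t-s)\dd s + O\big(\Delta^H + \kappa^{-1}\big).
\end{equation*}
An integration over the second half of $I_k$ yields~\eqref{eq:block mean}.

\emph{Conclusion.} Let $u_s^{(n)} := \bar u_k$ for $s\in I_k$. An incomplete block contributes $O(\Delta)$ to the integral of $\bar Y$. Hence,~\eqref{eq:fluctuation},~\eqref{eq:block mean} and~\eqref{eq:a priori} imply that
\begin{equation*}
U_t^{(n)} = \int_0^t\big(u_s^{(n)}q_n(X_s) - u_sq(X_s)\big)\dd s + O\big(\Delta^H + \kappa^{-\frac12}\big).
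\end{equation*}
The processes $u^{(n)}$ are uniformly bounded and converge pathwise to $u$ in $L^1(I)$. As $q_n\to q$ uniformly and $\kappa\to\infty$, we arrive at~\eqref{eq:perturbation 2}.
\end{proof}

\section{Supplementary analytic results}\label{se:4}

\subsection{A saturation principle for cones of vector fields}\label{se:4.1}

In case~(a) of Proposition~\ref{pr:pulses} the squares $\nabla_ff$ and $\nabla_gg$ always come with a positive sign. The following lemma shows that one negative direction removes all sign constraints.

\begin{Lemma}\label{le:cone}
Let $\cU$ be a convex cone in $C_b^{\infty}$ such that the linear space $\cL := \cU\cap(-\cU)$ contains $\sigma_1,\dots,\sigma_m$ and the following two conditions hold:
\begin{enumerate}[(i)]
\item If $f,g\in C_b^{\infty}$ satisfy $f + \varepsilon g\in\cU$ for all $\varepsilon > 0$, then $f\in\cU$.

\item $A\nabla_ff + A\nabla_gg + B\nabla_fg\in\cU$ for all $f,g\in\cL$.
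\end{enumerate}
Then $\rho\in\cU$. If also $-\rho\in\cU$, then $\cV\subset\cU$.
\end{Lemma}

\begin{proof}
For $g = 0$ condition~(ii) gives $\nabla_ff\in\cU$ for all $f\in\cL$. So, $\rho\in\cU$. Next, let $\cL_0 := \{g\in\cL\,|\,\nabla_gg\in\cL\}$. We claim that
\begin{equation}\label{eq:ideal}
\nabla_fg\in\cL\quad\text{and}\quad\nabla_gf\in\cL\quad\text{for all $f\in\cL$ and $g\in\cL_0$.}
\end{equation}
Indeed, we apply~(ii) to the pair $(\pm\varepsilon f,g/\varepsilon)$ and add $-A\varepsilon^{-2}\nabla_gg\in\cU$. This yields $\pm B\nabla_fg + A\varepsilon^2\nabla_ff\in\cU$ for all $\varepsilon > 0$, and~(i) shows that $\nabla_fg\in\cL$. The pair $(g/\varepsilon,\pm\varepsilon f)$ gives $\nabla_gf\in\cL$ in the same way.

The set $\cL_0$ is closed under the product. To see this, let $f,g\in\cL_0$ and $q := \nabla_fg$. By~\eqref{eq:ideal}, the fields $q$, $\nabla_qg$ and $[q,f]$ lie in $\cL$. From~\eqref{eq:pre-Lie} and~\eqref{eq:ideal} we then obtain
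\begin{equation*}
\nabla_qq = \nabla_q\nabla_fg = \nabla_f(\nabla_qg) + \nabla_{[q,f]}g\in\cL,
\end{equation*}
which means that $q\in\cL_0$. Finally, if $-\rho\in\cU$, then $-\nabla_{\sigma_j}\sigma_j = -\rho + \sum_{i\neq j}\nabla_{\sigma_i}\sigma_i\in\cU$ for each $j$. So, $\cL_0$ contains $\sigma_1,\dots,\sigma_m$ and hence all monomials, and $\cV\subset\cL$.
\end{proof}

\subsection{State-dependent norms}\label{se:4.2}

The dimension of $\cV(x)$ may jump, and so the distance to this space is not a convenient quantity. Instead, for $x\in\R^d$, $N\in\N$ and $\varepsilon > 0$ we use the norm on $\R^d$ given by
\begin{equation}\label{eq:norm}
|y|_{x,N,\varepsilon} := \min\big\{(|v|^2 + |w|^2)^{\frac12}\,\big|\,y = V_N(x)v + \varepsilon w\big\} = \big|M_{N,\varepsilon}(x)^{\frac12}y\big|,
\end{equation}
where $M_{N,\varepsilon}(x) := (V_N(x)V_N(x)^{\top} + \varepsilon^2\mathrm{Id})^{-1}$. The second expression is the usual formula for the least norm of a solution to an underdetermined linear system. The first shows that the norm decreases in $N$ and in $\varepsilon$, that
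\begin{equation}\label{eq:norm scaling}
|y|_{x,N,\varepsilon}\leq\frac{|y|}{\varepsilon}\quad\text{and}\quad |y|_{x,N,\varepsilon}\leq\frac{\varepsilon'}{\varepsilon}|y|_{x,N,\varepsilon'}\quad\text{for $\varepsilon'\geq\varepsilon$}
\end{equation}
and, by the triangle inequality, that for any $x'\in\R^d$ and $N'\in\N$,
\begin{equation}\label{eq:norm transfer}
|y|_{x',N',\varepsilon}\leq|y|_{x,N,\varepsilon}\Big(1 + \sum_{f\in\cT_N}|f(x)|_{x',N',\varepsilon}\Big).
\end{equation}
The last sum stays bounded if $x'$ is reached from $x$ by a short step that is almost parallel to $\cV(x)$, or vice versa.

\begin{Lemma}\label{le:base point}
For $k,N,L\in\N$ let $N' := k + NL^2$. There is $C$ with the following property. If $\Lambda\geq 1$, $\delta\in\,]0,1]$, $\varepsilon\geq\delta^L$ and $x,x'\in\R^d$ satisfy $|x' - x - V_N(x)v|\leq\Lambda\varepsilon$ for some $v$ with $|v|\leq\Lambda\delta$, then
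\begin{equation*}
|f(x')|_{x,N',\varepsilon} + |f(x)|_{x',N',\varepsilon}\leq C\Lambda^{L^2}\quad\text{for all $f\in\cT_k$.}
\end{equation*}
\end{Lemma}

\begin{proof}
Let $k_i := k + iNL$ and $y := V_N(x)v$. For $i\in\{0,\dots,L-1\}$ and $f\in\cT_{k_i}$, Taylor's formula and the Lipschitz continuity of $f$ give
\begin{equation*}
\bigg|f(x') - f(x) - \sum_{l=1}^{L-1}\frac{1}{l!}D^lf(x)(y,\dots,y)\bigg|\leq C\big(\Lambda^L\delta^L + \Lambda\varepsilon\big)\leq C\Lambda^L\varepsilon.
\end{equation*}
We expand $y$ in the columns of $V_N(x)$. By Lemma~\ref{le:derivatives}, each field $D^lf(g_1,\dots,g_l)$ with $g_1,\dots,g_l\in\cT_N$ is a fixed linear combination of the elements of $\cT_{k_{i+1}}$. So, there are matrices $G_i$ and $E_i$ such that
\begin{equation}\label{eq:Taylor}
V_{k_i}(x') = V_{k_i}(x) + V_{k_{i+1}}(x)G_i + \varepsilon E_i,\qquad |G_i|\leq C\Lambda^L\delta,\qquad |E_i|\leq C\Lambda^L.
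\end{equation}
For $i = 0$ this bounds $|f(x')|_{x,N',\varepsilon}$. Next, we solve~\eqref{eq:Taylor} for $V_{k_i}(x)$ and substitute repeatedly. With the empty product being the identity, we obtain
\begin{equation*}
V_k(x) = \sum_{i=0}^{L-1}(-1)^i\big(V_{k_i}(x') - \varepsilon E_i\big)G_{i-1}\cdots G_0 + (-1)^LV_{k_L}(x)G_{L-1}\cdots G_0.
\end{equation*}
The last term is at most $C\Lambda^{L^2}\delta^L\leq C\Lambda^{L^2}\varepsilon$ in norm. Hence, each column of $V_k(x)$ equals $V_{N'}(x')v' + \varepsilon w'$ with $|v'| + |w'|\leq C\Lambda^{L^2}$, as claimed.
\end{proof}

\section{Proofs of the preliminary and main results}\label{se:5}

\subsection{Proofs for kernels and products}\label{se:5.1}

Condition~\eqref{co:3} plays no role in this subsection.

\begin{proof}[Proof of Lemma~\ref{le:kernel}]
(i) Integrating the bound for $K'$, we get $|K(t)|\leq Ct^{H-1/2}$. This proves the first estimate for $i = 0$. For $i\geq 1$ we have $|\varphi|\leq Ch(2^ih)^{H-3/2}$ on $J_i$, by the mean value theorem, which gives the first estimate again. The length of $J_i$ is at most $2^{i+1}h$. So, the other two follow by summation and the Cauchy-Schwarz inequality, as $H < \frac12$.

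(ii) The function $k(t) := \int_0^tK(r)^2\dd r$ is positive on $]0,1]$ and $t^{-H}k(t)\to 0$ as $t\downarrow 0$. Hence, the derivative of $t^{-H}k(t)$ is positive along some zero sequence $(\Delta_n)_{n\in\N}$, which means that $Hk(\Delta_n)\leq\Delta_nK(\Delta_n)^2$. By dropping finitely many terms, we achieve that $K\geq\kappa_n\geq 1$ on $]0,\Delta_n]$. Now~\eqref{eq:scales} follows from the Cauchy-Schwarz inequality and the bound for $K$. Finally, $\frac18\leq A_n\leq C$ and $\frac14\leq B_n\leq C$, and we pass to a subsequence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:derivatives}]
For $l = 1$ the claim follows from the bilinearity of the product. The induction step is provided by the identity
\begin{equation*}
D^{l+1}f(g_0,\dots,g_l) = \nabla_{g_0}\big(D^lf(g_1,\dots,g_l)\big) - \sum_{i=1}^lD^lf(g_1,\dots,\nabla_{g_0}g_i,\dots,g_l).\qedhere
\end{equation*}
\end{proof}

\subsection{Enlargement of the set of drifts}\label{se:5.2}

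For a set $\cU$ in $C_b^{\infty}$, a \emph{$\cU$-drift} is a random drift, on any basis, of the form
\begin{equation*}
F_t(y) = b(t,y) + \sum_{i=1}^lu_t^{i}f_i(y)
\end{equation*}
with $l\in\N$, $f_1,\dots,f_l\in\cU$ and non-negative bounded progressively measurable processes $u^1,\dots,u^l$. The coefficient of a field in $\cU\cap(-\cU)$ may thus have either sign. For $\nu\in\{0,1\}$ let $\cS_{\nu}(\cU)$ be the closure in $\HH$ of the union of the sets $\supp\Phi(F,\nu)$ over all $\cU$-drifts $F$. As this set is closed, a limit in probability of such solutions lies in it a.s.

For $\nu = 0$ the equation is solved path by path. So, $\cS_0(\cU)$ is the closure of the set of trajectories that belong to deterministic $\cU$-drifts, and in particular,
\begin{equation}\label{eq:deterministic set}
\cS_0(\cV) = \overline{\cR_{\cV}}.
\end{equation}

\begin{Proposition}\label{pr:saturation}
For $\cU_{\sigma} := \{\pm\sigma_1,\dots,\pm\sigma_m\}$ we have
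\begin{equation*}
\cS_1(\cU_{\sigma}) = \cS_1(\cV),\qquad\cS_0(\cU_{\sigma}\cup\{-\rho\}) = \cS_0(\cV),\qquad\cS_0(\cU_{\sigma}) = \cS_0(\cU_{\sigma}\cup\{\rho\}).
\end{equation*}
\end{Proposition}

\begin{proof}
Fix $\nu$ and a set $\cU_0$ with $\cU_{\sigma}\subset\cU_0\subset C_b^{\infty}$. Each drift involves only finitely many fields. So, by Zorn's lemma, there is a maximal set $\cU$ in $C_b^{\infty}$ that includes $\cU_0$ and satisfies $\cS_{\nu}(\cU) = \cS_{\nu}(\cU_0)$. By maximality, a field $q\in C_b^{\infty}$ belongs to $\cU$ as soon as
\begin{equation}\label{eq:criterion}
\Phi(F + uq,\nu)\in\cS_{\nu}(\cU)\quad\text{a.s.}
\end{equation}
for every $\cU$-drift $F$ and every non-negative bounded progressively measurable process $u$.

This shows at once that $\cU$ is a convex cone. If $f + \varepsilon g\in\cU$ for all $\varepsilon > 0$, then $\Phi(F + u(f + g/n),\nu)$ converges to $\Phi(F + uf,\nu)$ by Proposition~\ref{pr:stability}, and so $f\in\cU$. If $\pm f,\pm g\in\cU$, then the approximating drifts in Proposition~\ref{pr:pulses} are $\cU$-drifts, and case~(a) gives~\eqref{eq:criterion} for $q = A\nabla_ff + A\nabla_gg + B\nabla_fg$. Hence, Lemma~\ref{le:cone} applies to $\cU$.

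For $\nu = 0$ and $\cU_0 = \cU_{\sigma}$ we get $\rho\in\cU$, which proves the third identity. For $\nu = 0$ and $\cU_0 = \cU_{\sigma}\cup\{-\rho\}$ we get $\cU_0\subset\cV\subset\cU$, which proves the second. For $\nu = 1$ and $\cU_0 = \cU_{\sigma}$, case~(b) of Proposition~\ref{pr:pulses} with $g = -\sigma_j$ shows that $-\nabla_{\sigma_j}\sigma_j\in\cU$ for each $j$. Thus, $-\rho\in\cU$ and again $\cU_0\subset\cV\subset\cU$.
\end{proof}

\subsection{Switching the noise on and off}\label{se:5.3}

Here, $n\geq 2$ and $\Delta := 1/n$. For $t\in I$ we set
\begin{equation*}
\underline t := \Delta\lfloor t/\Delta\rfloor,\qquad t^- := \max\{\underline t - \Delta,0\}\quad\text{and}\quad\dot W_t^{(n)} := n\big(W_{\underline t} - W_{t^-}\big).
\end{equation*}
For $\varphi\in L^2(I)$, extended by zero, let $\bar\varphi(r) := n\int_{\underline r + \Delta}^{\underline r + 2\Delta}\varphi(t)\dd t$. Then $\|\bar\varphi\|_{L^2}\leq\|\varphi\|_{L^2}$, and any continuous adapted process $X$ satisfies
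\begin{equation}\label{eq:Ito form}
\int_I\varphi(t)\sigma(X_{t^-})\dot W_t^{(n)}\dd t = \int_I\bar\varphi(r)\sigma(X_{\underline r})\dd W_r\quad\text{a.s.}
\end{equation}
So, the drift $\sigma(X_{t^-})\dot W_t^{(n)}$ imitates the It\^o differential without any correction. It is not a control, since $\sigma$ is evaluated in the past. However, we now show that $\sigma_j(X_{t^-})$ lies in $\cV(X_t)$ up to an error of order $\Delta^{\theta}$. As $\theta > \frac12$, this error stays small after multiplication by $\dot W^{(n)}$.

\begin{Proposition}\label{pr:tangency}
Let $\mu,\nu\in[-1,1]$ and $(X,Z)$ be a Volterra pair such that
\begin{equation*}
\mathrm{d}Z_t = \big(a_t + \mu\sigma(X_{t^-})\dot W_t^{(n)}\big)\dd t + \nu\sigma(X_t)\dd W_t,
\end{equation*}
where $a$ is progressively measurable and bounded by a constant $a_0$. Then for each $k\in\N$ there is $N\in\N$, depending only on $k$, $H$ and $\theta$, such that
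\begin{equation}\label{eq:tangency}
\big\||f(X_t)|_{X_s,N,h^{\theta}}\big\|_p\leq C
\end{equation}
for all $p\geq 2$, $f\in\cT_k$, $h\in[\Delta,1]$ and $s,t\in I$ with $|t-s|\leq h$. The constant is independent of $n$ and $h$ and depends on $a$ only through $a_0$.
\end{Proposition}

\begin{proof}
For $\gamma\in[0,\theta]$ let $\mathrm{Q}(\gamma)$ be the assertion, for all $k$, with $h^{\gamma}$ instead of $h^{\theta}$ in~\eqref{eq:tangency}. Note that both orders of $s$ and $t$ are allowed. By~\eqref{eq:norm scaling}, $\mathrm{Q}(0)$ is true, and $\mathrm{Q}(\gamma)$ implies $\mathrm{Q}(\gamma')$ for $\gamma'\leq\gamma$. So, it suffices to prove that $\mathrm{Q}(\gamma)$ implies $\mathrm{Q}(\gamma + H)$ whenever $\gamma + H\leq\theta$.

Let $N_1$ be the number that $\mathrm{Q}(\gamma)$ provides for $k = 1$ and $N_2$ be the one for $k = N_1$. We fix $h\in[\Delta,1]$ and $s\leq t\leq s + h$ and first show that
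\begin{equation}\label{eq:tangent increment}
\big\||X_t - X_s|_{X_s,N_2,h^{\gamma}}\big\|_p\leq Ch^H.
\end{equation}
With the notation of Lemma~\ref{le:kernel}~(i), let $\varphi_i := \varphi\one_{J_i}$. Only finitely many of these functions are non-zero, and~\eqref{eq:Ito form} gives
\begin{equation*}
X_t - X_s = \xi(t) - \xi(s) + \int_I\varphi(r)a_r\dd r + \sum_{i\geq 0}Y_i
\end{equation*}
with $Y_i := \int_I(\nu\varphi_i(r)\sigma(X_r) + \mu\bar\varphi_i(r)\sigma(X_{\underline r}))\dd W_r$. The terms in front of the sum are bounded by $Ch^{\theta}$, due to~\eqref{co:2} and~\eqref{eq:increments}. By~\eqref{eq:norm scaling}, they contribute at most $Ch^{\theta-\gamma}\leq Ch^H$ to~\eqref{eq:tangent increment}.

Let $s_i := \max\{s - 2^ih - 2\Delta,0\}$ and $h_i := \min\{2^{i+2}h,1\}$. Then $h_i\geq h$ and $t - s_i\leq h_i$. If $\varphi_i(r)\neq 0$, then $s_i\leq r\leq t$, and if $\bar\varphi_i(r)\neq 0$, then $s_i\leq\underline r\leq r\leq t$. Hence, the bounded $\mathcal{F}_{s_i}$-measurable matrix $M_{N_1,h_i^{\gamma}}(X_{s_i})^{1/2}$ can be moved inside the integral that defines $Y_i$. From~\eqref{eq:norm},~\eqref{eq:moment} and $\mathrm{Q}(\gamma)$ for $k = 1$ we infer that
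\begin{equation*}
\big\||Y_i|_{X_{s_i},N_1,h_i^{\gamma}}\big\|_{2p}\leq C\big(\|\varphi_i\|_{L^2} + \|\bar\varphi_i\|_{L^2}\big)\leq C2^{i(H-1)}h^H.
\end{equation*}
We change the base point from $X_{s_i}$ to $X_s$ by means of~\eqref{eq:norm transfer}, H\"older's inequality and $\mathrm{Q}(\gamma)$ for $k = N_1$. Afterwards we replace $h_i^{\gamma}$ by $h^{\gamma}$, using~\eqref{eq:norm scaling}. The result is
\begin{equation*}
\big\||Y_i|_{X_s,N_2,h^{\gamma}}\big\|_p\leq C2^{i(\gamma + H - 1)}h^H.
\end{equation*}
As $\gamma + H\leq\theta < 1$, these bounds are summable and~\eqref{eq:tangent increment} follows.

Thus, all moments of $\Lambda := 1 + h^{-H}|X_t - X_s|_{X_s,N_2,h^{\gamma}}$ are bounded. By~\eqref{eq:norm}, for each outcome there is $v$ such that $|v|\leq\Lambda h^H$ and $|X_t - X_s - V_{N_2}(X_s)v|\leq\Lambda h^{\gamma + H}$. We apply Lemma~\ref{le:base point} with $\delta = h^H$, $\varepsilon = h^{\gamma + H}$ and $L = \lceil 1/H\rceil$, for which $\delta^L\leq h\leq\varepsilon$. For $k\in\N$ and $N := k + N_2L^2$ it yields
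\begin{equation*}
|f(X_t)|_{X_s,N,h^{\gamma + H}} + |f(X_s)|_{X_t,N,h^{\gamma + H}}\leq C\Lambda^{L^2}\quad\text{for all $f\in\cT_k$.}
\end{equation*}
By taking moments, we obtain $\mathrm{Q}(\gamma + H)$.
\end{proof}

\begin{Proposition}\label{pr:switch}
We have $\cS_0(\cV) = \cS_1(\cV)$.
\end{Proposition}

\begin{proof}
Let $F$ be a $\cV$-drift, $\nu\in\{0,1\}$ and $\mu := 1 - 2\nu$, so that $\nu + \mu = 1 - \nu$. We have to show that $\Phi(F,1-\nu)\in\cS_{\nu}(\cV)$ a.s. Let $N$ be the number in Proposition~\ref{pr:tangency} for $k = 1$ and abbreviate $\varepsilon := (2\Delta)^{\theta}$, $V := V_N$ and $M := M_{N,\varepsilon}$. Then
\begin{equation}\label{eq:splitting}
y - \varepsilon^2M(x)y = V(x)V(x)^{\top}M(x)y\quad\text{and}\quad\varepsilon^2|M(x)y|\leq\varepsilon|y|_{x,N,\varepsilon}
\end{equation}
for all $x,y\in\R^d$, because the eigenvalues of $M(x)$ are at most $\varepsilon^{-2}$. For the same reason, $\varepsilon^2M$ is Lipschitz continuous with constant $C\varepsilon^{-2}\leq Cn^2$.

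\emph{The approximation.} Let $\Pi$ be the metric projection onto the closed unit ball of $\R^d$ and $\chi_t$ be the indicator of $\{|\dot W_t^{(n)}|\leq n\}$. We define a Volterra pair $(X,Z) = (X^{(n)},Z^{(n)})$ by
\begin{equation}\label{eq:feedback}
\begin{split}
\mathrm{d}Z_t &= \big(F_t(X_t) + \mu Y_t - \mu\chi_t\Pi(R_t)\big)\dd t + \nu\sigma(X_t)\dd W_t,\\
Y_t &:= \sigma(X_{t^-})\dot W_t^{(n)},\qquad R_t := \varepsilon^2M(X_t)Y_t.
\end{split}
\end{equation}
This equation is solved step by step. If $X$ is known on $[0,k\Delta]$, then so is $Y$ on $[0,(k+1)\Delta[$, and
\begin{equation*}
(t,x)\mapsto F_t(x) + \mu\one_{\{t < (k+1)\Delta\}}\big(Y_t - \chi_t\Pi(\varepsilon^2M(x)Y_t)\big)
\end{equation*}
is a random drift. By Lemma~\ref{le:locality}, its solution extends $X$ to $[0,(k+1)\Delta]$.

\emph{Convergence.} We apply Proposition~\ref{pr:stability} to $F$ and $1-\nu$. The perturbation is given by
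\begin{equation*}
\mathrm{d}U_t^{(n)} = \mu\big(Y_t\dd t - \sigma(X_t)\dd W_t - \chi_t\Pi(R_t)\dd t\big).
\end{equation*}
It satisfies~\eqref{eq:perturbation 1}, by~\eqref{eq:Ito form} and~\eqref{eq:moment}, and so~\eqref{eq:a priori} holds. Further, Proposition~\ref{pr:tangency} applies to~\eqref{eq:feedback} with a bound $a_0$ independent of $n$. We use it with $h = 2\Delta$, the base point $X_t$ and the vectors $\sigma_j(X_{t^-})$. Together with~\eqref{eq:splitting} this gives
\begin{equation}\label{eq:remainder}
\|R_t\|_p\leq\varepsilon\sum_{j=1}^m\big\||\sigma_j(X_{t^-})|_{X_t,N,\varepsilon}\big\|_{2p}\big\|\dot W_t^{(n)}\big\|_{2p}\leq Cn^{\frac12-\theta}.
\end{equation}
For $\varphi = \one_{[0,t]}$ the function $\bar\varphi$ takes values in $[0,1]$ and agrees with $\varphi$ outside $[t-2\Delta,t]$. Hence,~\eqref{eq:Ito form},~\eqref{eq:a priori} and~\eqref{eq:remainder} show that $\|U_t^{(n)}\|_2\leq C(n^{-H} + n^{1/2-\theta})$. Therefore, $(X^{(n)},Z^{(n)})$ converges to $\Phi(F,1-\nu)$ in probability in $\HH$.

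\emph{Removal of the truncations.} Consider the stopping time
\begin{equation*}
\tau_n := \inf\big\{t\in I\,\big|\,|R_t| > 1\text{ or }|\dot W_t^{(n)}| > n\big\},\quad\text{where $\inf\emptyset := \infty$.}
\end{equation*}
We claim that $\P(\tau_n = \infty)\to 1$. First, $\P(\sup_t|\dot W_t^{(n)}| > n)\leq n\P(|W_{1/n}| > 1)\to 0$. Next, fix an integer $l > 6/H$ and let $\mathbb{T}_n$ be the set of all multiples of $n^{-l}$ in $I$. For $t\in I$ let $t'$ be the largest point of $\mathbb{T}_n$ with $t'\leq t$. Then $Y_{t'} = Y_t$. So, on the event $\{\sup_t|\dot W_t^{(n)}|\leq n\}$ we have
\begin{equation*}
\sup_{t\in I}|R_t|\leq\max_{t\in\mathbb{T}_n}|R_t| + Cn^{3 - lH/2}\Theta_n,
\end{equation*}
where $\Theta_n$ is the H\"older constant of $X^{(n)}$ of order $H/2$. By~\eqref{eq:a priori} and the Kolmogorov-Chentsov Theorem, $(\Theta_n)_{n\geq 2}$ is bounded in $L^2$. By~\eqref{eq:remainder}, the $L^p$-norm of the maximum is at most $Cn^{l/p + 1/2 - \theta}$, which tends to zero if $p$ is large. This proves the claim.

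For each $n$ the process $v_t := \mu\chi_tV(X_t)^{\top}M(X_t)Y_t$ is bounded and progressively measurable. So, $F_t^{(n)}(x) := F_t(x) + V(x)v_t$ is a $\cV$-drift. By~\eqref{eq:splitting}, the drift in~\eqref{eq:feedback} equals $F_t^{(n)}(X_t)$ for $t < \tau_n$. Lemma~\ref{le:locality} now shows that
\begin{equation*}
(X^{(n)},Z^{(n)}) = \Phi(F^{(n)},\nu)\in\cS_{\nu}(\cV)\quad\text{a.s.~on $\{\tau_n = \infty\}$.}
\end{equation*}
Since $\cS_{\nu}(\cV)$ is closed, it contains the limit $\Phi(F,1-\nu)$ a.s.
\end{proof}

\subsection{Derivation of the support theorem}\label{se:5.4}

\begin{proof}[Proof of Theorem~\ref{th:support}]
Suppose first that~\eqref{co:3} holds. Then $(X,Z) = \Phi(b,1)$, and this pair lies in $\HH$ a.s.~by~\eqref{eq:a priori}. A $\cU_{\sigma}$-drift is of the form $F = b + \sigma u$ for a bounded progressively measurable process $u$ in $\R^m$. By Girsanov's theorem, there is an equivalent measure under which $\Phi(F,1)$ solves~\eqref{eq:SVE} with the Brownian motion $W + \int_0^{\cdot}u_s\dd s$. Under this measure it has the law of $(X,Z)$, and so its support is $\supp(X,Z)$. Hence, Propositions~\ref{pr:saturation} and~\ref{pr:switch} yield
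\begin{equation*}
\supp(X,Z) = \cS_1(\cU_{\sigma}) = \cS_1(\cV) = \cS_0(\cV) = \cS_0(\cU_{\sigma}\cup\{-\rho\}).
\end{equation*}
By~\eqref{eq:deterministic set}, the support equals $\overline{\cR_{\cV}}$. It is also the closure of the set of all trajectories such that
\begin{equation}\label{eq:variable constant}
\dot z = b(\cdot,x) - w\rho(x) + \sigma(x)u\quad\text{a.e.}
\end{equation}
for bounded measurable maps $w:I\to\R_+$ and $u:I\to\R^m$. This set includes each $\cR_c$.

Conversely, let $c$ be a constant with $w\leq c$. Then the right-hand side in~\eqref{eq:variable constant} is a $(\cU_{\sigma}\cup\{\rho\})$-drift for the equation in which $b$ is replaced by $b - c\rho$, as $c - w\geq 0$. The third identity in Proposition~\ref{pr:saturation}, applied to this equation, shows that the trajectory lies in $\overline{\cR_c}$. This proves~\eqref{eq:support}, and for constant $w$ it proves that $\overline{\cR_c}$ increases with $c$.

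In the general case, let $r > 0$ and multiply $b$ and $\sigma$ by a smooth function with compact support that equals one on $\{y\in\R^d\,|\,|y|\leq r + 1\}$. The new coefficients satisfy~\eqref{co:3}. By Lemma~\ref{le:locality}, their solution $(X^r,Z^r)$ agrees with $(X,Z)$ up to and including the first time at which $|X|\geq r$. So, the events $\{\max_I|X| < r\}$ and $\{\max_I|X^r| < r\}$ coincide a.s., and the two pairs are equal on them. As $r$ is arbitrary, $(X,Z)\in\HH$ a.s. Moreover, the two laws agree on the open set
\begin{equation*}
O_r := \big\{(x,z)\in\HH\,\big|\,\max\nolimits_I|x| < r\big\},
\end{equation*}
and hence so do their supports. The cut-off changes neither $\cR_c\cap O_r$ nor $\cR_{\cV}\cap O_r$, and $\overline{S}\cap O_r = \overline{S\cap O_r}\cap O_r$ for every set $S$ in $\HH$. Thus, all assertions hold after intersection with $O_r$, and we let $r\uparrow\infty$.
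\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:explicit}]
(i) We replace $u$ by $u - ca(x)$ in~\eqref{eq:skeleton} and see that $\cR_c\subset\cR_0$ for all $c\geq 0$. For $d = 1$ we may take $a = (\sigma_1',\dots,\sigma_m')^{\top}$.

(ii) Every element of $\cR_{\cV}$ satisfies the stated inclusion. Conversely, let a trajectory $(x,z)$ satisfy it. The sets on which the rank of $V_N$ equals the common dimension of the spaces $\cV(y)$ are open, increase with $N$ and cover $\R^d$. So, one of them includes the compact set $x(I)$. There, the Moore-Penrose inverse $V_N^{+}$ is continuous, as the rank is constant. Hence, $u := V_N^{+}(x)(\dot z - b(\cdot,x))$ is essentially bounded and $\dot z = b(\cdot,x) + V_N(x)u$ a.e.

(iii) The first claim is a special case of~(ii). For the second it suffices to show that the functions $\int_0^{\cdot}K(\cdot - s)w(s)\dd s$, where $w:I\to\R$ is bounded and measurable, are uniformly dense in $\{x\in C(I,\R)\,|\,x(0) = 0\}$. If a finite signed measure $\vartheta$ on $I$ annihilates them, then $\int_IK(t-s)\,\vartheta(\mathrm{d}t) = 0$ for a.e.~$s\in I$. That is, the convolution of $K$ with the image of $\vartheta$ under $t\mapsto 1-t$ vanishes a.e.~on $I$. By Titchmarsh's theorem~\cite{Tit26}, the left endpoints of the supports add up under convolution. As the support of $K$ begins at $0$, the measure $\vartheta$ is concentrated at $0$, and the Hahn-Banach Theorem gives the density.

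(iv) Let $L := \cV(x_0)$ and $P$ be the orthogonal projection onto $L^{\perp}$. By Lemma~\ref{le:derivatives}, for $f\in\cV$ the analytic map $L\to L^{\perp}$, $y\mapsto Pf(x_0 + y)$ vanishes at the origin together with all its derivatives. Hence, $f$ maps $x_0 + L$ into $L$, and so $|Pf(y)|\leq C|P(y - x_0)|$ on bounded sets. For $(x,z)\in\cR_{\cV}$ the function $e := |P(x - x_0)|$ therefore satisfies~\eqref{eq:resolvent hypothesis} with $e_0 = 0$ and vanishes. The first claim now follows from~\eqref{eq:support}.

Finally, we choose fields in $\cV$ whose values at $x_0$ form a basis of $L$. For some $\delta > 0$ they form a basis of $L$ at each point $y\in x_0 + L$ with $|y - x_0|\leq 2\delta$. So, every trajectory for which $z$ takes its values in $L$ and $|x - x_0|\leq 2\delta$ lies in $\cR_{\cV}$. The density shown in~(iii) completes the proof.
\end{proof}

\end{document}
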